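\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{ass}{Assumption}[section]
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}

\begin{document}

\title[Locally distributed superlinear damping]{Asymptotic stability of the wave equation on compact manifolds with locally distributed superlinear damping: the sharp range of growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the energy decay for
\[
u_{tt}-\Delta u+a(x)\,g(u_t)=0\quad\text{on }(0,\infty)\times\M,
\]
where $\M$ is a compact Riemannian manifold of dimension $n\ge2$ and $a\ge0$ satisfies the geometric control condition. We prove that the uniform decay rates known for linearly bounded $g$ remain valid, for all finite-energy solutions, when $g$ grows like $|s|^p$ with $1\le p\le\frac{n+2}{n-2}$ (any $p\ge1$ on a surface), provided that $a\in C^{n(p-1)/2}$. The support of $a$ may have arbitrarily small measure.

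We also show, on closed manifolds, that uniform decay fails for every $p>0$ outside this range. For each $p>1$ it fails as well for some H\"older continuous $a$ satisfying the geometric control condition.
\end{abstract}

\maketitle

\section{Introduction}

Let $(\M,\mathbf g)$ be a smooth compact connected Riemannian manifold of dimension $n\ge2$, with a possibly empty smooth boundary, and let $\Delta$ be its Laplace--Beltrami operator. We consider the problem
\begin{equation}\label{P}
\begin{cases}
u_{tt}-\Delta u+a(x)\,g(u_t)=0&\text{on }(0,\infty)\times\M,\\
u=0&\text{on }(0,\infty)\times\partial\M,\\
u(0)=u^0,\quad u_t(0)=u^1,
\end{cases}
\end{equation}
where $g$ is nondecreasing, $a\ge0$, and $a\ge a_0>0$ on an open set $\M_*$. For closed surfaces in $\R^3$, Cavalcanti, Domingos Cavalcanti, Fukuoka and Soriano \cite{CDFS} obtained explicit decay rates, uniform on bounded sets of the energy space, with $\M_*$ of arbitrarily small measure. Their theorem requires
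\begin{equation}\label{lin}
k|s|\le|g(s)|\le K|s|\qquad\text{for }|s|\ge1,
\end{equation}
which excludes the model feedbacks $g(s)=|s|^{p-1}s$, $p>1$. One is led to ask: \emph{can a localized feedback that is superlinear at infinity stabilize all finite-energy solutions uniformly? If so, how fast may it grow?}

For linear damping, exponential decay under the geometric control condition is due to Rauch and Taylor \cite{RT} and to Bardos, Lebeau and Rauch \cite{BLR}. Under \eqref{lin}, the theorem of \cite{CDFS} was extended to compact manifolds in \cite{CDFS2}. Nonlinear rates were deduced from the linear theory by Daoulatli \cite{Da} and by Alabau-Boussouira and Ammari \cite{AA}. When the damping acts everywhere, growth up to $p=\frac{n+2}{n-2}$ is classical. We refer to Haraux and Tebou \cite{HT}, who also treat larger $p$ under further conditions on the data. Localized superlinear damping has been studied by Nakao \cite{Na}, Tebou \cite{Te}, Lasiecka and Toundykov \cite{LTo}, and Cavalcanti, Domingos Cavalcanti, Gonzalez Martinez and \"Ozsar\i{} \cite{CDGO}, among others. In all such results known to us, the decay rates in the superlinear case require more regularity than finite energy, and the constants depend on a higher norm of the solution.

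The purpose of this paper is to remove that requirement. For smooth $a$ we obtain the rates of \cite{CDFS} for all finite-energy solutions, in the whole range $1\le p\le\frac{n+2}{n-2}$, critical exponent included. We prove that this range cannot be enlarged. We also prove that, as soon as $p>1$, some regularity of $a$ is needed: \emph{adding} a small rough coefficient to $a$ can destroy uniform decay.

The difficulty is that the dissipation controls $g(u_t)$ only in $L^{(p+1)/p}$, while the usual multipliers $\nabla f\cdot\nabla u$ are controlled only in $L^2$. We use multipliers of the form $\K_0u_t$, with $\K_0$ of order zero in space-time. Such operators are not bounded on $L^{p+1}(a\,dx\,dt)$ in general, and our main estimate, Proposition \ref{key}, uses the equation to compensate for this. Its proof borrows the Gaussian transform in time which turns waves into solutions of the heat equation (Kannai \cite{Ka}), and a duality argument of Fefferman and Stein \cite{FS}. The remaining steps follow the defect measure method of G\'erard \cite{Ge} and Lebeau \cite{Le} and the convexity method of Lasiecka and Tataru \cite{LT}.

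Section 2 contains the assumptions and Section 3 the statements. The decay theorem is proved in Section 4, and its sharpness in Section 5.

\section{Statement of the Problem}

\begin{ass}\label{Ag}
There are constants $k,K>0$ and $p\ge1$, with $(n-2)p\le n+2$, such that:
\begin{itemize}
\item[(i)] $g:\R\to\R$ is continuous and nondecreasing;
\item[(ii)] $g(s)s>0$ for $s\ne0$;
\item[(iii)] $k|s|\le|g(s)|\le K|s|^p$ for $|s|\ge1$;
\item[(iv)] for some $0<p_0\le p_1$ and $C\ge1$,
\[
C^{-1}|s/s'|^{p_0}\le|g(s)/g(s')|\le C|s/s'|^{p_1}\qquad\text{for }|s|\ge|s'|\ge1 .
\]
\end{itemize}
\end{ass}

Conditions (iii) and (iv) hold whenever
\begin{equation}\label{pow}
k|s|^p\le|g(s)|\le K|s|^p\qquad\text{for }|s|\ge1.
\end{equation}
In particular, for $p=1$ they reduce to \eqref{lin}. They also allow feedbacks such as $s\log(2+|s|)$.

For $\beta>0$ we write $C^\beta=C^{m,\beta-m}$, where $m$ is the largest integer strictly less than $\beta$.

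\begin{ass}\label{Aa}
The function $a\in L^\infty(\M)$ is nonnegative, and:
\begin{itemize}
\item[(i)] $a\ge a_0>0$ a.e.\ on an open set $\M_*\supset\partial\M$, and for some $L>0$ no geodesic segment of length $L$ is contained in $\M\setminus\M_*$;
\item[(ii)] if $p>1$, then $a\in C^\beta(\M)$ with $\beta=n(p-1)/2$.
\end{itemize}
\end{ass}

\begin{remark}
Condition (i) is the geometric control condition. It holds for the sets of arbitrarily small measure built in \cite{CDFS}. Indeed, there $\M\setminus\M_*$ lies in a set $V$ on which $\operatorname{Hess}f\ge c\,\mathbf g$, for some $f\in C^\infty(\M)$ and $c>0$. Along a unit speed geodesic in $V$, the derivative of $f$ is bounded and increases at a rate at least $c$, which bounds the length. One can then take $a$ smooth, equal to $1$ near $\M\setminus V$, and supported in a slightly larger set.
\end{remark}

If $\partial\M=\emptyset$, then $H_0^1(\M)$ means $H^1(\M)$. The energy of a function $v$ is
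\[
E[v](t)=\frac12\int_\M\big(|v_t|^2+|\nabla v|^2\big)\,dx ,
\]
and we write $E=E[u]$ for a solution $u$ of \eqref{P}. We recall the standard well-posedness result \cite{LS,Ba}.

\begin{theorem}\label{wp}
Let $0\le a\in L^\infty(\M)$. Suppose that $g$ satisfies Assumption \ref{Ag}, or that it satisfies {\rm(i)}, {\rm(ii)} and \eqref{pow} for some $p>0$. For $(u^0,u^1)\in H_0^1\times L^2$, problem \eqref{P} has a unique weak (semigroup) solution $u\in C(\R_+;H^1_0)\cap C^1(\R_+;L^2)$. For any two solutions, $E[u-\tilde u]$ is nonincreasing. If the data are smooth and vanish on $\partial\M$, then $u_t\in L^\infty_{loc}(\R_+;H_0^1)$, $u_{tt}\in L^\infty_{loc}(\R_+;L^2)$, the equation holds in distributions, and
\begin{equation}\label{en}
E(t_1)-E(t_2)=\int_{t_1}^{t_2}\!\!\int_\M a\,g(u_t)u_t\,dx\,dt .
\end{equation}
\end{theorem}

Solutions of the latter kind will be called regular.

\section{Main Result}

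Following \cite{LT}, we fix a continuous, concave, strictly increasing function $H$ on $[0,\infty)$ with $H(0)=0$ and
\begin{equation}\label{H}
H(s\,g(s))\ge s^2+g(s)^2\qquad\text{for }|s|\le1 .
\end{equation}
It exists by (i) and (ii) of Assumption \ref{Ag}. Given $C_0>0$, we set
\[
\Phi(x)=(I+H)^{-1}(x/C_0).
\]
This function is Lipschitz and strictly increasing, and $\Phi(0)=0$.

\begin{theorem}\label{main}
Let Assumptions \ref{Ag} and \ref{Aa} hold. There is $T_0>0$, depending only on $\M$ and $\M_*$, with the following property. For every $E_0>0$ there is $C_0>0$ such that every weak solution of \eqref{P} with $E(0)\le E_0$ satisfies
\[
E(t)\le S\Big(\frac t{T_0}-1\Big)\qquad\text{for all }t\ge T_0,
\]
where $S'+\Phi(S)=0$ and $S(0)=E(0)$. Moreover, $S(t)\to0$ as $t\to\infty$.
\end{theorem}

The case $p=1$ is known. It gives the rates of \cite[Theorem 3.1]{CDFS}, since $I-(I+\Phi)^{-1}\le\Phi$. The new case is $p>1$.

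To discuss sharpness, put
\[
\mathcal E(t,E_0)=\sup\{E[u](t):\ u\text{ solves \eqref{P}},\ E[u](0)\le E_0\}.
\]

\begin{theorem}\label{sharp}
Let $\partial\M=\emptyset$. Let $g$ satisfy {\rm(i)} and {\rm(ii)} of Assumption \ref{Ag}, and \eqref{pow} for some $p>0$. Consider the property
\begin{equation}\label{fail}
\mathcal E(t,E_0)=E_0\qquad\text{for all }t>0,\ E_0>0 .
\end{equation}
\begin{itemize}
\item[(a)] If $p<1$, then \eqref{fail} holds for every bounded $a\ge0$.
\item[(b)] If $(n-2)p>n+2$, then \eqref{fail} holds for every bounded $a\ge0$ that is bounded away from zero on some ball.
\item[(c)] Let $p>1$ and $0<\beta'<(n-1)(p-1)/4$. Let $a^0\ge0$ be smooth and vanish on some ball. There is $a^1\ge0$, arbitrarily small in $C^{\beta'}(\M)$, such that \eqref{fail} holds for $a=a^0+a^1$.
\end{itemize}
\end{theorem}

The two theorems together give the exact range of growth.

\begin{corollary}
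Let $\M$ and $g$ be as in Theorem \ref{sharp}, and let $a\ge0$ be smooth and satisfy Assumption \ref{Aa}{\rm(i)}. The energy tends to zero uniformly on bounded sets of $H^1\times L^2$ if and only if $p\ge1$ and $(n-2)p\le n+2$.
\end{corollary}

\begin{remark}
Suppose that $|g(s)|$ is comparable to $|s|^r$ for $|s|\le1$, with $r\ge1$. We can take $H(x)=Cx^{2/(r+1)}$. Theorem \ref{main} gives $E(t)\le Ce^{-ct}E(0)$ if $r=1$, and
\[
E(t)\le C(1+t)^{-2/(r-1)}\qquad\text{if }r>1 .
\]
The constants depend on the data only through $E_0$. For instance, if $n=3$ and $a$ is smooth, then $g(s)=s+s^5$ gives exponential decay and $g(s)=s^5$ gives the rate $t^{-1/2}$.

For $r>1$ this uniform rate is optimal. Let $v$ be an undamped standing wave of small energy $\varepsilon^2$, built on a fixed nonconstant eigenfunction, and let $u$ solve \eqref{P} with the same data. By monotonicity,
\[
\frac d{dt}E[u-v]\le-\int_\M a\,g(v_t)(u_t-v_t)\,dx\le C\varepsilon^rE[u-v]^{1/2}.
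\]
Hence $E[u](t)^{1/2}\ge\varepsilon-Ct\varepsilon^r$. Taking for $\varepsilon$ a small multiple of $(1+t)^{-1/(r-1)}$ gives $\mathcal E(t,E_0)\ge c(1+t)^{-2/(r-1)}$. We make no claim about lower bounds for an individual solution.
\end{remark}

\begin{remark}
By Theorem \ref{sharp}(c), Assumption \ref{Aa}(ii) cannot be omitted for any $p>1$, and the required smoothness must grow linearly in $p-1$. We do not determine the exact threshold between $(n-1)(p-1)/4$ and $n(p-1)/2$.
\end{remark}

\section{Proof of the Main Result}

\subsection{Preliminaries}

We write $q=p+1$ and $\Box=\partial_t^2-\Delta$. The conjugate exponent of $r$ is $r'$, the space-time $L^2$ pairing is $(\cdot,\cdot)$, and
\[
\|f\|_{r,a}=\Big(\iint a|f|^r\,dx\,dt\Big)^{1/r}.
\]
The following known results will be used.

\begin{itemize}
\item[(F1)] \emph{Littlewood--Paley inequality} \cite{St}. Let $\varphi$ be a Schwartz function on $\R$ with mean zero, and $\varphi_h=h^{-1}\varphi(\cdot/h)$. For $1<r<\infty$ and $f$ with values in a Hilbert space,
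$\|(\int_0^\infty|\varphi_h*f|^2\frac{dh}h)^{1/2}\|_{L^r}\le C\|f\|_{L^r}$.
\item[(F2)] \emph{Maximal theorem} \cite[Ch.~2]{Ma}. For a Radon measure $\mu$ on $\R^n$, the centered maximal operator $M_\mu$ is bounded on $L^r(\mu)$ for $1<r\le\infty$.
\item[(F3)] \emph{Sublevel sets} \cite{CCW}. If $f\in C^j$ is real, $j\ge1$, and $|f^{(j)}|\ge c$ on an interval, then $|f|\le\varepsilon$ on a subset of that interval of length at most $C_j(\varepsilon/c)^{1/j}$.
\item[(F4)] \emph{Defect measures} \cite{Ge}. Let $U_j\rightharpoonup0$ in $H^1_{loc}$ of an open manifold. Along a subsequence, there is a nonnegative Radon measure $\nu$ on the cosphere bundle such that $(BU_j,U_j)\to\int\sigma_2(B)\,d\nu$ for every classical pseudodifferential operator $B$ of order $2$ with compactly supported kernel. Here $\sigma_2(B)$ is the principal symbol.
\item[(F5)] \emph{Unique continuation} \cite{Ro,Ta}. There is $T_1=T_1(\M,\M_*)$ such that, for $T>T_1$, a finite-energy Dirichlet solution of $\Box U=0$ with $U_t=0$ on $(0,T)\times\M_*$ has zero energy.
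\end{itemize}
We also use that operators with symbols in $S^0_{1,0}$ are bounded on $L^r$ for $1<r<\infty$ \cite{St}.

In Subsections \ref{s2}--\ref{s4} we assume $p>1$ and work on $\R_t\times\R^n_x$. There $a\in C^\beta(\R^n)$ is nonnegative with compact support, $\mu=a\,dx$, and
\[
\Box=\partial_t^2-\operatorname{div}(\mathbf G(x)\nabla).
\]
The matrix $\mathbf G$ is smooth, symmetric, uniformly elliptic and bounded in $C^1$. We write $B_\rho=B(0,\rho)$.

\subsection{The coefficient $a$ at small scales}\label{s2}

For $0<h\le1$ and $y\in\R^n$, let $a_*=a_*(h,y)=\sup_{B(y,6h)}a$.

\begin{lemma}\label{thick}
There are $L_0,\gamma,C_1>0$ such that, whenever $a_*>L_0h^\beta$, the function $b(x)=a(y-hx)/a_*$ satisfies
\begin{equation}\label{neg}
\int_{B_2}b^{-\gamma}\,dx\le C_1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $m$ be the largest integer less than $\beta$, and let $\Pi$ be the Taylor polynomial of degree $m$ of $b$ at $0$. Then
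\[
\|b-\Pi\|_{C^m(B_6)}\le Ch^\beta/a_*\le C/L_0 .
\]
Since $\sup_{B_6}b=1$, for large $L_0$ the polynomial $\Pi$ belongs to the compact family defined by $\deg\Pi\le m$ and $\frac12\le\sup_{B_6}|\Pi|\le2$.

At each point, a nonzero polynomial has a nonzero directional derivative of some order $j$ with $0\le j\le m$. By compactness there is $c\in(0,1)$, depending only on $m$ and $n$, with the following property. For each $x_0\in\overline{B_2}$ there are $j\le m$ and a unit vector $v$ with $|\partial_v^j\Pi|\ge2c$ on $B(x_0,c)$. For large $L_0$ we get $|\partial_v^jb|\ge c$ on this ball.

If $j=0$, then $b\ge c$ there. If $j\ge1$, then (F3), applied on lines parallel to $v$, gives $|\{b\le\varepsilon\}\cap B(x_0,c)|\le C\varepsilon^{1/j}$. Covering $B_2$ by a fixed number of such balls proves \eqref{neg} with $\gamma=1/(m+1)$.
\end{proof}

We call $(h,y)$ \emph{good} if $a_*>L_0h^\beta$, and \emph{bad} otherwise. Define
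\[
\mathcal A_hf(x)=h^{-2n}\int_{\{y\in B(x,2h):\ (h,y)\text{ good}\}}\frac1{a_*(h,y)}\int_{B(y,2h)}f\,d\mu\;dy .
\]
The kernel of $\mathcal A_h$ with respect to $\mu$ is nonnegative and symmetric. If $|x-y|<2h$, then $B(y,2h)\subset B(x,4h)\subset B(y,6h)$, so that $\mu(B(x,4h))\le Ca_*h^n$. Thus, $\mu$-a.e.,
\begin{equation}\label{max}
\mathcal A_hf\le CM_\mu f\quad\text{for }f\ge0,\qquad \mathcal A_h1\le C .
\end{equation}

Next we introduce operators which act in time only, and so commute with multiplication by $a$:
\[
P^i_{h,\sigma}=h^i\partial_t^i\,e^{h^2\sigma\partial_t^2},\qquad
N_hf=\sum_{i=1}^2\Big(\int_1^4|P^i_{h,\sigma}f|^2d\sigma\Big)^{1/2}.
\]
Let $\mathcal Sf=(\int_0^\infty(N_hf)^2\frac{dh}h)^{1/2}$. We substitute $h\sqrt\sigma$ for $h$ and apply (F1), first for each fixed $x$ and then with values in $L^2_x$. This gives, for $1<r<\infty$,
\begin{equation}\label{LP}
\|\mathcal Sf\|_{L^r}\le C\|f\|_{L^r},\quad
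\|\mathcal Sf\|_{r,a}\le C\|f\|_{r,a},\quad
\|\mathcal Sf\|_{L^r_tL^2_x}\le C\|f\|_{L^r_tL^2_x}.
\end{equation}
Finally, set
\[
\Lambda(F,v)=\int_0^1\!\!\iint N_hF\,\big(N_hv+\mathcal A_hN_hv\big)\,d\mu\,dt\,\frac{dh}h .
\]
This expression is symmetric in $F$ and $v$, and subadditive in each of them.

\begin{lemma}\label{Lam}
For $1<r<\infty$ we have $\Lambda(F,v)\le C_r\|F\|_{r',a}\|v\|_{r,a}$.
\end{lemma}

\begin{proof}
By symmetry we may assume $r\ge2$. Let $\omega(t,x)\ge0$ have norm one in $L^{(r/2)'}(d\mu\,dt)$. By Cauchy--Schwarz and \eqref{max}, $(\mathcal A_hf)^2\le C\mathcal A_h(f^2)$. The symmetry of $\mathcal A_h$, \eqref{max} and (F2) then give
\[
\int_0^1\!\!\iint(\mathcal A_hN_hv)^2\omega\,d\mu\,dt\,\frac{dh}h
\le C\iint(\mathcal Sv)^2M_\mu\omega\,d\mu\,dt\le C\|\mathcal Sv\|_{r,a}^2 .
\]
By duality, $\|(\int_0^1(\mathcal A_hN_hv)^2\frac{dh}h)^{1/2}\|_{r,a}\le C\|\mathcal Sv\|_{r,a}$. We conclude by Cauchy--Schwarz in $h$, H\"older's inequality and \eqref{LP}.
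\end{proof}

\subsection{A local inequality}\label{s3}

Let $Q=(1,4)\times B_2$, with variables $(\sigma,x)$. Fix $\theta\in C_c^\infty(2,3)$ with $\theta\ge0$ and $\theta\not\equiv0$. Fix also complex-valued $\phi_1,\phi_2\in C_c^\infty(B_1)$.

\begin{lemma}\label{heat}
Let $b\ge0$ be bounded and satisfy \eqref{neg}. Let $W\in C^1([1,4];H^1(B_2))$, $f_1\in L^{q'}(Q)$ and $f_2\in L^2(Q)$ be real, and suppose that
\[
\partial_\sigma W-\operatorname{div}(\mathbf G\nabla W)=f_1+f_2\quad\text{in }Q.
\]
Set $Y=\|bW\|_{L^2_\sigma L^1_x(Q)}$ and $Z^2=\int_Q(|f_1W|+f_2^2)$. Then
\[
\Big|\int_Q\theta\phi_1W\Big|\,\Big|\int_Q\theta\phi_2f_1\Big|\le C\big(Y\|f_1\|_{L^1(Q)}+Z^2\big).
\]
The constant depends on $b$ only through $\gamma$ and $C_1$, and on $\mathbf G$ only through its ellipticity and its $C^1$ bound.
\end{lemma}

\begin{proof}
Take $\zeta\in C_c^\infty(Q)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[2,3]\times B_1$. Since $q>2$, we can fix an integer $\ell$ such that
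\begin{equation}\label{ell}
\frac\ell q+1+\frac1\gamma\le\frac{\ell+1}2 .
\end{equation}
Put $X=\|\zeta^\ell W\|_{L^2(Q)}$. Testing the equation with $\zeta^{2\ell+2}W$ gives $\|\zeta^{\ell+1}\nabla W\|_{L^2}\le C(X+Z)$. Since $H_0^1(B_2)\subset L^q$, it follows that
\[
\|\zeta^{\ell+1}W\|_{L^2_\sigma L^q_x}\le C(X+Z).
\]
Now write
\[
\zeta^\ell|W|=(\zeta^{\ell+1}|W|)^{\frac\ell{\ell+1}}\,(b|W|)^{\frac1{\ell+1}}\,b^{-\frac1{\ell+1}} .
\]
We apply H\"older's inequality in $x$, using \eqref{neg} and \eqref{ell}, and then in $\sigma$. The result is $X\le C(X+Z)^{\ell/(\ell+1)}Y^{1/(\ell+1)}$. Hence $X\le C(Y+Z)$, and so
\[
\Big|\int_Q\theta\phi_1W\Big|\le C(Y+Z).
\]
Next we test the equation with $\theta\phi_2$ and move all derivatives onto this function. This gives $|\int_Q\theta\phi_2f_1|\le C(X+\|f_2\|_{L^2})$. Therefore
\[
\Big|\int_Q\theta\phi_2f_1\Big|\le C\min\big\{Y+Z,\ \|f_1\|_{L^1(Q)}\big\}.
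\]
We use the first entry of the minimum if $Y\le Z$, and the second if $Y>Z$.
\end{proof}

\subsection{Construction of the multipliers}\label{s4}

Let $\kappa(\tau)=\tau^2\int\theta(\sigma)e^{-\sigma\tau^2}d\sigma$. For $0<h_0\le1$, let $\K$ be the Fourier multiplier on $\R^{1+n}$ with symbol
\begin{equation}\label{sym}
\mathfrak m_{h_0}(\tau,\xi)=\int_0^{h_0}\kappa(h\tau)^2\,\hat\phi_1(h\xi)\,\overline{\hat\phi_2(h\xi)}\,\frac{dh}{h^2}.
\end{equation}
The function $\kappa(\tau)^2\hat\phi_1(\xi)\overline{\hat\phi_2(\xi)}$ is $\tau^4$ times a Schwartz function. Hence $\mathfrak m_{h_0}$ is smooth. The same integral over $(0,\infty)$ defines a function $\mathfrak m$ which is homogeneous of degree one and smooth away from the origin. The difference $\mathfrak m-\mathfrak m_{h_0}$ decreases rapidly at infinity with all its derivatives.

Thus $\K$ is a classical operator of order one, and \emph{its principal symbol $\mathfrak m$ does not depend on $h_0$}. Dividing by $i\tau$, we see in the same way that $\K=\K_0\partial_t$ with $\K_0$ of order zero. The adjoint $\K^*$ is obtained by exchanging $\phi_1$ and $\phi_2$.

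\begin{proposition}\label{key}
Let $w,F,R$ be real and compactly supported in $\R^{1+n}$, with $w\in H^1$, $w_t\in L^q$, $F\in L^{q'}$ and $R\in L^2$. If $\Box w=aF+R$, then
\[
|(\K w,aF)|\le C\Big(\Lambda(F,w_t)+\|F\|_{q',a}\|w_t\|_{L^q_tL^2_x}+h_0\|R\|_{L^2}^2\Big),
\]
where $C$ is independent of $h_0,w,F,R$.
\end{proposition}

\begin{proof}
The operator
\[
T^\phi_hf(t,y)=\int_Q\theta(\sigma)\phi(x)\,(P^2_{h,\sigma}f)(t,y-hx)\,d\sigma\,dx
\]
has symbol $-\kappa(h\tau)\hat\phi(h\xi)$. Consequently,
\begin{equation}\label{rep}
|(\K w,aF)|\le\int_0^{h_0}\!\!\iint J\,dy\,dt\,\frac{dh}h,\qquad
J=|h^{-1}T_h^{\phi_1}w|\,|T_h^{\phi_2}(aF)| .
\end{equation}
To justify this, restrict \eqref{sym} to $\varepsilon<h<h_0$, where Fubini's theorem applies. The corresponding truncations of $\K_0$ have symbols which are bounded in $S^0_{1,0}$ and converge pointwise as $\varepsilon\to0$. Applied to $w_t$, they converge to $\K w$ in $L^2$ and stay bounded in $L^q$. So they converge weakly in $L^q$, and \eqref{rep} follows.

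\smallskip
\noindent\emph{Estimate for the bad pairs.} Let $\mathcal B_hf(y)$ be the mean value of $f$ on $B(y,2h)$. We have $h^{-1}P^2_{h,\sigma}w=P^1_{h,\sigma}w_t$. For a bad pair we also have $a\le Ch^{\beta/q}a^{1/q'}$ on $B(y,2h)$. Hence
\[
J\le Ch^{\beta/q}\,\big(\mathcal B_hN_hw_t\big)\,\big(\mathcal B_hN_h(a^{1/q'}F)\big).
\]
Since $\beta/q=n(\frac12-\frac1q)$, Young's convolution inequality gives
\[
h^{\beta/q}\|\mathcal B_hf\|_{L^q}\le C\|f\|_{L^2},\qquad\|\mathcal B_hf\|_{L^{q'}}\le\|f\|_{L^{q'}} .
\]
We use H\"older's inequality in $y$, Cauchy--Schwarz in $h$, and Minkowski's inequality (recall that $q'\le2$). The bad pairs contribute to \eqref{rep} at most
\[
C\int\|\mathcal Sw_t(t)\|_{L^2_x}\,\|\mathcal S(a^{1/q'}F)(t)\|_{L^{q'}_x}\,dt
\le C\|w_t\|_{L^q_tL^2_x}\|F\|_{q',a},
\]
by \eqref{LP}.

\smallskip
\noindent\emph{Estimate for the good pairs.} Fix $t$ and a good pair $(h,y)$. Define on $Q$
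\[
W=h^{-1}P^2_{h,\sigma}w=P^1_{h,\sigma}w_t,\qquad f_1=h\,a\,P^2_{h,\sigma}F,\qquad f_2=h\,P^2_{h,\sigma}R,
\]
where the right-hand sides are evaluated at $(t,y-hx)$. Since $\partial_\sigma P^2_{h,\sigma}=h^2P^2_{h,\sigma}\partial_t^2$, the wave equation for $w$ becomes
\[
\partial_\sigma W-\operatorname{div}_x\big(\mathbf G(y-hx)\nabla_xW\big)=f_1+f_2 .
\]
Lemma \ref{heat} applies with the function $b$ of Lemma \ref{thick}, and its constant is uniform in $t,h,y$. Write $B=B(y,2h)$. Minkowski's inequality and Cauchy--Schwarz in $\sigma$ give
\begin{gather*}
Y\le\frac{h^{-n}}{a_*}\int_BN_hw_t\,d\mu,\qquad\|f_1\|_{L^1(Q)}\le Ch^{1-n}\int_BN_hF\,d\mu,\\
Z^2\le h^{1-n}\int_BN_hF\,N_hw_t\,d\mu+h^{2-n}\int_B(N_hR)^2dx .
\end{gather*}
Since $J=h^{-1}|\int_Q\theta\phi_1W|\,|\int_Q\theta\phi_2f_1|$, we obtain
\begin{align*}
J\le{}&\frac{Ch^{-2n}}{a_*}\int_BN_hF\,d\mu\int_BN_hw_t\,d\mu\\
&+Ch^{-n}\int_BN_hF\,N_hw_t\,d\mu+Ch^{1-n}\int_B(N_hR)^2dx .
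\end{align*}
We integrate this over the good pairs and over $t$. The first two terms contribute at most $C\Lambda(F,w_t)$. The last contributes at most $Ch_0\|\mathcal SR\|_{L^2}^2\le Ch_0\|R\|^2_{L^2}$.
\end{proof}

\subsection{An observability inequality}

We return to $\M$ and allow $p=1$ again. Let $\mathcal X$ be the Hamiltonian vector field of $\frac12|\xi|_{\mathbf g}^2$. It generates the geodesic flow $\varphi_s$ on the unit cosphere bundle $S^*\M$. We first recall the construction of a real function $\mathfrak e\in C^\infty(S^*\M)$ such that
\begin{equation}\label{esc}
\mathcal X\mathfrak e\ge1\quad\text{over }\M\setminus\M_* .
\end{equation}
If $\partial\M\neq\emptyset$, embed $\M$ in a closed manifold of the same dimension. By Assumption \ref{Aa}(i) and compactness, there is a smooth function $\omega(x)\ge0$, vanishing on $\M\setminus\M_*$, whose mean value over every geodesic segment of length $L$ is at least $1$. The function $\mathfrak e=L^{-1}\int_0^L(L-s)\,\omega\circ\varphi_s\,ds$ satisfies
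\[
\mathcal X\mathfrak e=L^{-1}\int_0^L\omega\circ\varphi_s\,ds-\omega,
\]
which gives \eqref{esc}.

Fix $T=T_0>\max\{T_1,\,2+2\|\mathfrak e\|_\infty\}$. Let $\Sigma=(0,T)\times\M$ and
\[
\D[u]=\iint_{\Sigma\cap\{|u_t|\le1\}}a\,\big(u_t^2+g(u_t)^2\big)+\iint_{\Sigma\cap\{|u_t|>1\}}a\,g(u_t)u_t .
\]

\begin{proposition}\label{obs}
For every $E_0>0$ there is $C$ such that $E(0)\le C\,\D[u]$ for all regular solutions with $E(0)\le E_0$.
\end{proposition}

\begin{proof}
Otherwise there are regular solutions $u_j$ such that, with $c_j^2=E[u_j](0)$ and $\D_j=\D[u_j]$,
\[
0<c_j^2\le E_0,\qquad\D_j/c_j^2\to0 .
\]

\noindent\emph{Step 1. Normalization.} Put $v_j=\partial_tu_j$ and $U_j=u_j/c_j$. Then $\Box U_j=aF_j+r_j$, where
\[
F_j=-c_j^{-1}g(v_j)\mathbf 1_{\{|v_j|>1\}},\qquad r_j=-c_j^{-1}a\,g(v_j)\mathbf 1_{\{|v_j|\le1\}} .
\]
By Assumption \ref{Ag}(iii), $s^2+|g(s)|^{q'}\le Cg(s)s$ for $|s|\ge1$. In particular,
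\[
\|F_j\|_{q',a}\le C\D_j^{1/q'}/c_j=C(\D_j/c_j^2)^{1/q'}c_j^{2/q'-1}.
\]
Since $q'\le2$ and $c_j$ is bounded, we have on $\Sigma$
\begin{equation}\label{small}
\|F_j\|_{q',a}+\|r_j\|_{L^2}+\|\partial_tU_j\|_{2,a}\to0 .
\end{equation}
By \eqref{en}, $E[U_j]\to1$ uniformly on $[0,T]$.

If $\partial\M=\emptyset$, we subtract from $U_j$ the mean value of $U_j(0)$. In either case $U_j$ is now bounded in $L^\infty(0,T;H_0^1)$, hence in $L^q(\Sigma)$. A subsequence converges weakly in $H^1(\Sigma)$ and strongly in $L^2(\Sigma)$. By \eqref{small}, the limit is a finite-energy solution of $\Box U=0$ with $U_t=0$ over $\M_*$. By (F5) it is a constant, which is zero if $\partial\M\ne\emptyset$. Subtracting it, we may assume that the limit is $0$.

\smallskip
\noindent\emph{Step 2. The defect measure.} Let $\nu$ be given by (F4) in the interior of $\Sigma$. We realize the cosphere bundle as $\{\tau^2+|\xi|_{\mathbf g}^2=2\}$.

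If $B_0$ has order zero and a compactly supported kernel, then $B_0U_j$ is bounded in $L^q\cap L^2$. So $(\Box U_j,B_0U_j)\to0$ by \eqref{small}. This means that $(|\xi|^2_{\mathbf g}-\tau^2)\nu=0$. Thus $\nu$ is carried by $\{|\tau|=|\xi|_{\mathbf g}=1\}$.

Let $\chi$ be smooth with compact support in $(0,T)\times\M_*$; this support may meet $\partial\M$. Multiplying the equation by $\chi U_j$ gives
\[
\iint\chi\big(|\nabla U_j|^2-|\partial_tU_j|^2\big)
=\iint U_j\big(\chi_t\,\partial_tU_j-\nabla\chi\cdot\nabla U_j+\chi(aF_j+r_j)\big)\to0 .
\]
Together with \eqref{small}, this shows that the energy density of $U_j$ tends to zero in $L^1$ on compact subsets of $(0,T)\times\M_*$. Hence $\nu$ lies over $\M\setminus\M_*$, which is a compact subset of the interior of $\M$. Since $E[U_j]\to1$,
\begin{equation}\label{marg}
\int f(t)\,d\nu=\int_0^Tf(t)\,dt\qquad\text{for all }f\in C_c(0,T).
\end{equation}

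\smallskip
\noindent\emph{Step 3. The damping term.} Every interior point has a chart in which the Riemannian volume is Lebesgue measure: replace $x_1$ by the primitive in $x_1$ of the volume density. Fix such a chart. Let $\chi=\psi(t)\eta(x)$, where $\psi\in C_c^\infty(0,T)$ is real and $\eta$ is real, smooth and compactly supported in the chart. We cut off $a$ and extend $\mathbf G=(\mathbf g^{il})$ to $\R^n$, without changing them near $\operatorname{supp}\eta$. The functions $w_j=\chi U_j$ satisfy
\[
\Box w_j=a\chi F_j+R_j,\qquad R_j=\chi r_j+[\Box,\chi]U_j ,
\]
and $R_j$ is bounded in $L^2$. We claim that
\begin{equation}\label{claim}
\limsup_{j\to\infty}|(\K w_j,a\chi F_j)|\le Ch_0,
\end{equation}
with $C$ independent of $h_0$. For $p=1$ this follows from \eqref{small}, because $\K w_j$ is bounded in $L^2$. Let $p>1$. By Proposition \ref{key} and \eqref{small}, it suffices to show that $\Lambda(\chi F_j,\partial_tw_j)\to0$. We split
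\[
\partial_tw_j=\chi_tU_j+c_j^{-1}\chi v_j\mathbf 1_{\{|v_j|\le1\}}+c_j^{-1}\chi v_j\mathbf 1_{\{|v_j|>1\}} .
\]
By Lemma \ref{Lam} with $r=q$, the first term contributes at most $C\|F_j\|_{q',a}$. The second contributes at most $Cc_j^{-2}\D_j^{1/q'}\D_j^{1/q}$. Both bounds tend to zero.

For the third term, fix $j$ and define, for integers $i\ge0$,
\[
\Sigma_i=\Sigma\cap\{2^i<|v_j|\le2^{i+1}\},\qquad g_i=g(2^i),\qquad d_i=2^ig_i\iint_{\Sigma_i}a .
\]
By Assumption \ref{Ag}(iv), $|g(v_j)|$ is comparable to $g_i$ on $\Sigma_i$. So $\sum_id_i\le C\D_j$. For every $r\in(1,\infty)$, Lemma \ref{Lam} gives
\[
\Lambda\big(\chi g(v_j)\mathbf 1_{\Sigma_i},\,\chi v_j\mathbf 1_{\Sigma_l}\big)
\le C_r\Big(\frac{g_i}{g_l}\,2^{(l-i)(r-1)}\Big)^{1/r}d_i^{1/r'}d_l^{1/r}.
\]
Choose $r=1+p_0/2$ if $l\ge i$, and $r=p_1+2$ if $l<i$. By (iv), the right-hand side is at most $C2^{-c|i-l|}(d_i+d_l)$ for some $c>0$. Summing over $i$ and $l$, we find that the third term contributes at most $C\D_j/c_j^2\to0$. This proves \eqref{claim}. The same bound holds with $\K^*$ in place of $\K$.

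\smallskip
\noindent\emph{Step 4. An identity for $\nu$.} Let $A=\chi\K\chi$. We have
\[
([\Box,A]U_j,U_j)=(AU_j,\Box U_j)-(\Box U_j,A^*U_j).
\]
Indeed, this holds for smooth functions. It extends to $U_j$ by mollification, because $U_j$ and $\partial_tU_j$ belong to $H^1(\Sigma)$ and $\K=\K_0\partial_t$. Moreover $AU_j,A^*U_j\in H^1\cap L^q$, so the pairings on the right are integrals against $aF_j+r_j$.

The terms containing $r_j$ tend to zero, and those containing $aF_j$ obey \eqref{claim}. The principal symbol of $[\Box,A]$ is $-2i(\mathcal X-\tau\partial_t)(\chi^2\mathfrak m)$, which is independent of $h_0$. Letting $j\to\infty$ and then $h_0\to0$, we get
\[
\int(\mathcal X-\tau\partial_t)(\chi^2\mathfrak m)\,d\nu=0 .
\]
Now $\mathfrak m$ is even in $\tau$, and $\tau=\pm1$ on the support of $\nu$. Therefore
\begin{equation}\label{inv}
\int\psi^2\,\mathcal Xf\,d\nu=\int\tau\,(\psi^2)'\,f\,d\nu
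\end{equation}
for $f(x,\xi)=\eta(x)^2\mathfrak m(1,\xi)$.

Take $\phi\in C_c^\infty(B_1)$ with $\int\phi=1$, and a multi-index $\alpha$. Choose $\phi_2=\varepsilon^{-n}\phi(\cdot/\varepsilon)$ and $\phi_1=(-i\partial)^\alpha\phi_2$. Then
\[
\mathfrak m(1,\xi)=\xi^\alpha\int_0^\infty\kappa(h)^2h^{|\alpha|-2}\,|\hat\phi(\varepsilon h\xi)|^2\,dh .
\]
As $\varepsilon\to0$, this converges in $C^1_{loc}$ to a positive multiple of $\xi^\alpha$. Thus \eqref{inv} holds for $f=\eta^2\xi^\alpha$ and, by polarization, for $f=\eta\,\xi^\alpha$. Polynomial approximation in $C^1$ and a partition of unity near $\M\setminus\M_*$ extend \eqref{inv} to every $f\in C^\infty(S^*\M)$.

\smallskip
\noindent\emph{Step 5. The contradiction.} Take $f=\mathfrak e$. Take $\psi$ equal to $1$ on $[1,T-1]$ and monotone on each side of this interval. From \eqref{esc}, \eqref{marg} and \eqref{inv},
\[
T-2\le\int_0^T\psi^2dt\le\|\mathfrak e\|_\infty\int_0^T|(\psi^2)'|\,dt=2\|\mathfrak e\|_\infty .
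\]
This contradicts the choice of $T$.
\end{proof}

\subsection{Conclusion of Theorem \ref{main}}

This step follows \cite{LT}. For a regular solution, put $D=E(0)-E(T)$ and $m_a=\iint_\Sigma a$. By \eqref{en}, \eqref{H}, Jensen's inequality and the concavity of $H$,
\[
\D[u]\le D+m_aH(D/m_a)\le\max\{1,m_a\}\,\big(D+H(D)\big).
\]
Proposition \ref{obs}, applied with $E_0+1$, gives $C_0$ such that $E(0)\le C_0(D+H(D))$. By density and Theorem \ref{wp}, this inequality holds for all weak solutions with $E(0)\le E_0$. Applying it on successive intervals, we see that $s_m=E(mT)$ satisfies
\[
s_{m+1}\le s_m-\Phi(s_m).
\]
Suppose that $s_m\le S(m)$, and let $\tilde S$ solve $\tilde S'+\Phi(\tilde S)=0$ with $\tilde S(m)=s_m$. Since $\tilde S$ is nonincreasing and $\Phi$ is increasing and Lipschitz,
\[
s_{m+1}\le s_m-\Phi(s_m)\le\tilde S(m+1)\le S(m+1).
\]
Hence $s_m\le S(m)$ for all $m$. If $m\ge1$ and $mT\le t<(m+1)T$, then $E(t)\le S(m)\le S(t/T-1)$. Finally, $S(t)\to0$ because $\Phi>0$ on $(0,\infty)$. \qed

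\section{Proof of the Sharpness Result}

In this section $\M$ and $g$ are as in Theorem \ref{sharp}, $q=p+1$, and $T,E_0>0$ are arbitrary.

\subsection{A comparison lemma}

\begin{lemma}\label{comp}
Let $v_j\in C^\infty([0,T]\times\M)$ be real and satisfy $\Box v_j+aG_j=r_j$, where each $G_j$ and $r_j$ belongs to $L^\infty$. Suppose that $E[v_j](0)=E_0$, that $E[v_j](T)\to E_0$, and that
\[
\int_0^T\!\!\int_\M\big(a|\partial_tv_j|^q+a|G_j|^{q'}+r_j^2\big)\,dx\,dt\to0 .
\]
Then $\mathcal E(T,E_0)=E_0$.
\end{lemma}

\begin{proof}
By \eqref{pow}, $g(s)s\ge c(|s|^q+|g(s)|^{q'})$ for $|s|\ge1$. Using Young's inequality, and treating $|s|\le1$ directly, we get for all real $s,z,G$
\[
-(g(s)-G)(s-z)\le C\big(|z|+|z|^q+|G|+|G|^{q'}\big).
\]
Let $u_j$ be the regular solution with the same initial data as $v_j$. Then
\[
\frac d{dt}E[u_j-v_j]=-\int_\M\big[a\,(g(\partial_tu_j)-G_j)+r_j\big](\partial_tu_j-\partial_tv_j)\,dx .
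\]
The preceding bound, H\"older's inequality and Gronwall's lemma give $E[u_j-v_j](T)\to0$. Hence $E[u_j](T)\to E_0$.
\end{proof}

\subsection{Proof of (a) and (b)}

For (a) we use Gaussian beams \cite{Ra}. Given a geodesic, there are smooth real solutions of $\Box v_j=0$, of energy $E_0$, whose energy outside any fixed neighborhood of the corresponding ray in $[0,T]\times\M$ tends to zero. The ray has measure zero and $q<2$, so H\"older's inequality gives $\|\partial_tv_j\|_{L^q}\to0$. Lemma \ref{comp} applies with $G_j=r_j=0$.

For (b), take coordinates centered in a ball where $a$ is bounded below, and a nonzero real $\phi\in C_c^\infty(\R^n)$. For large $j$ let $v_j(t,x)=c_j\,j^{n/2-1}\phi(jx)$. We choose $c_j$ so that the energy is $E_0$; these constants are bounded. Set $r_j=0$, and let $G_j=\Delta v_j/a$ in the ball and $G_j=0$ elsewhere. Then $\partial_tv_j=0$ and
\[
\|G_j\|_{q',a}\le Cj^{\,1-n/2+n/q}\to0,
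\]
because $q>2n/(n-2)$. Lemma \ref{comp} applies again.

\subsection{Proof of (c)}

We place thin damping layers at nodes of standing waves confined to narrow tubes. The mechanism is analogous to the Borrmann effect in X-ray diffraction.

Use geodesic polar coordinates $(\rho,\vartheta)$, $0<\rho<3\rho_0$, in a small ball on which $a^0=0$. Put $\mathcal Lf=2\partial_\rho f+(\Delta\rho)f$. For any smooth function $\Psi$ of one variable,
\begin{equation}\label{wkb}
(\Delta+\lambda^2)\big(f\,\Psi(\lambda\rho)\big)=\lambda^2f\,(\Psi''+\Psi)+\lambda(\mathcal Lf)\Psi'+(\Delta f)\Psi .
\end{equation}
In a relatively compact part of a chart of $S^{n-1}$, choose pairwise disjoint balls $B(\vartheta_j,2^{-j})$, $j\ge j_0$. Fix $\eta>0$ so small that
\[
\gamma_0:=\tfrac12(n-1)(p-1)-2\eta-(2+2\eta)\beta'>0 .
\]
Omitting the index $j$, set
\[
\delta=2^{-j},\quad A=\delta^{-(n-1)/2},\quad\lambda=\delta^{-2-\eta},\quad\varepsilon=\delta^\eta,\quad m=A^{2-q}\varepsilon^{-2}.
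\]

\noindent\emph{The coefficient.} Fix nonnegative $\chi,\tilde\chi\in C_c^\infty\big((\rho_0,2\rho_0)\times\{|\vartheta|<1\}\big)$, with $\chi\not\equiv0$ and $\tilde\chi=1$ on $\operatorname{supp}\chi$. Let $\zeta_\varepsilon\ge0$ be a smooth $2\pi$-periodic function whose derivatives of order $i\ge0$ are $O(\varepsilon^{-i})$. We require that, modulo $2\pi$, it equals $1$ on $[-\varepsilon,\varepsilon]$ and vanishes outside $[-2\varepsilon,2\varepsilon]$. Define
\[
a_j=m\,\tilde\chi\Big(\rho,\frac{\vartheta-\vartheta_j}\delta\Big)\zeta_\varepsilon(\lambda\rho),\qquad a^1=\sum_{j\ge j_0}a_j .
\]
The supports of the $a_j$ are disjoint and have volume $O(\varepsilon A^{-2})$. Also
\[
\|a_j\|_{C^{\beta'}}\le Cm(\lambda/\varepsilon)^{\beta'}=C2^{-j\gamma_0}.
\]
So $a^1\in C^{\beta'}$, and its norm is as small as we wish if $j_0$ is large.

\smallskip
\noindent\emph{The standing waves.} Let $\varpi$ be smooth, even and $2\pi$-periodic, supported in $[-\varepsilon,\varepsilon]$ modulo $2\pi$, with $0\le\varpi\le C/\varepsilon$ and $\int_{-\pi}^\pi\varpi(s)\cos s\,ds=\pi$. The function $\varpi-\cos$ is orthogonal to $\cos$ and $\sin$ over a period. Therefore
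\[
\Theta(s)=\int_0^s\sin(s-s')\big(\varpi(s')-\cos s'\big)\,ds'
\]
is periodic. It solves $\Theta''+\Theta=\varpi-\cos$, and $|\Theta|+|\Theta'|\le C$ uniformly in $\varepsilon$. Set
\[
\chi_j=A\,\chi\Big(\rho,\frac{\vartheta-\vartheta_j}\delta\Big),\qquad
\phi_j=\lambda^{-1}\chi_j\sin(\lambda\rho)+\lambda^{-2}(\mathcal L\chi_j)\,\Theta(\lambda\rho).
\]
These functions are supported in a tube of volume $O(A^{-2})$, on which $a=a_j$. The functions $\mathcal L\chi_j$ and $\mathcal L^2\chi_j$ are $O(A)$, while $\Delta\chi_j$ and $\Delta\mathcal L\chi_j$ are $O(A\delta^{-2})$. So \eqref{wkb} gives
\begin{equation}\label{qm}
(\Delta+\lambda^2)\phi_j=(\mathcal L\chi_j)\,\varpi(\lambda\rho)+z_j,\qquad\|z_j\|_{L^2}\le C\lambda^{-1}\delta^{-2}=C\varepsilon .
\end{equation}
The numbers $\lambda\|\phi_j\|_{L^2}$ are bounded above and bounded away from zero. Pairing \eqref{qm} with $\phi_j$ yields
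\[
\|\nabla\phi_j\|_{L^2}^2-\lambda^2\|\phi_j\|_{L^2}^2=O\big((\varepsilon\lambda)^{-1}\big)\to0 .
\]
Thus there are bounded constants $c_j$ such that $v_j=c_j\cos(\lambda t)\,\phi_j$ satisfies $E[v_j](0)=E_0$ and $E[v_j](T)\to E_0$.

Since $a=m$ on the support of $(\mathcal L\chi_j)\varpi(\lambda\rho)$, we have $\Box v_j+aG_j=r_j$ with
\[
G_j=c_j\cos(\lambda t)\,m^{-1}(\mathcal L\chi_j)\,\varpi(\lambda\rho),\qquad r_j=-c_j\cos(\lambda t)\,z_j .
\]
On $\operatorname{supp}a_j$ we have $|\partial_tv_j|\le CA(\varepsilon+\lambda^{-1})\le CA\varepsilon$ and $|G_j|\le CA/(m\varepsilon)$. Using $(q-2)(1-q')=q'-2$, we find, uniformly in $t$,
\begin{align*}
\int_\M a|\partial_tv_j|^q\,dx&\le Cm\,\varepsilon^{q+1}A^{q-2}=C\varepsilon^{q-1},\\
\int_\M a|G_j|^{q'}\,dx&\le C\big(m\,\varepsilon A^{q-2}\big)^{1-q'}=C\varepsilon^{q'-1}.
\end{align*}
Both bounds tend to zero, and $r_j\to0$ in $L^2$ by \eqref{qm}. Lemma \ref{comp} gives $\mathcal E(T,E_0)=E_0$. Since $a^1$ does not depend on $T$ or $E_0$, this proves \eqref{fail}. \qed

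\end{document}
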